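\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathds 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\unif}{{\rm unif}}
\newcommand{\HS}{{\mathfrak S_2}}
\newcommand{\eF}{\epsilon_F}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}}

\title[Quantum crystals with defects of arbitrary size]{The reduced Hartree-Fock model for quantum crystals with defects of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero-temperature reduced Hartree-Fock equation for infinitely many classical nuclei in dimension $d\le3$. For the Yukawa interaction, we construct a ground state for every uniformly locally square integrable nuclear density, with no smallness, periodicity or gap assumption. For the Coulomb interaction, we give a necessary and sufficient condition for the existence of a ground state with bounded potential. It holds for all non-negative densities. The electronic density is unique if $d\le2$. For random nuclei there is a stationary ground state, with unique density, also in dimension three. Finally, in a Yukawa insulator, the response to a defect of any size decays exponentially, and the density of states in the presence of Bernoulli defects has an expansion to every order in their concentration.
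\end{abstract}

\maketitle

\section{Introduction}

Real solids contain vacancies, impurities and interfaces. These defects are not small: a single one can create bound states in a spectral gap and push them across the Fermi level. Describing the electrons of such a material is a nonlinear problem with infinitely many particles and, in general, no symmetry.

\medskip

The aim of this article is to treat this problem without perturbation theory in the reduced Hartree-Fock (rHF) model~\cite{Sol91}, which is Hartree-Fock theory without exchange. Given a nuclear density $\mu$ on $\R^d$, $d\in\{1,2,3\}$, and a Fermi level $\eF\in\R$, the density matrix $\gamma$ of the electrons solves
\begin{equation}\label{eq:scf}
\left\{
\begin{array}{l}
\gamma=\1(H<0)+\delta,\qquad 0\le\delta\le\1(H=0),\\[1mm]
H=-\frac12\Delta+V-\eF,\\[1mm]
-\Delta V+m^2V=c_d(\rho_\gamma-\mu).
\end{array}\right.
\end{equation}
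Here $\rho_\gamma(x)=\gamma(x,x)$ and $c_d=|S^{d-1}|$. The interaction is of Yukawa type if $m>0$ and of Coulomb type if $m=0$.

Periodic nuclei were treated by Catto, Le Bris and Lions~\cite{CLL01}, and local defects in insulators by Canc\`es, Deleurence and Lewin~\cite{CDL}. For stationary random nuclei, Canc\`es, Lahbabi and Lewin~\cite{CaLaLe} constructed minimizers of the energy per unit volume and proved the uniqueness of their density. They derived~\eqref{eq:scf} only for $m>0$.

The closest work to ours is that of Lahbabi~\cite{La}, who considers $m>0$ and $\mu=\nu_{\rm per}+\nu$, where $\nu_{\rm per}$ is a periodic insulator and $\nu$ is \emph{small} in $L^2_\unif$. She constructs a solution, unique near the periodic one, and proves a thermodynamic limit. She shows that the response to a compactly supported defect decays like $e^{-c(\log R)^2}$, and expands the density of states up to order two for small Bernoulli defects, extending a linear result of Klopp~\cite{Klopp}. Exponential decay, the expansion to all orders, general geometries and the Coulomb case are left open there.

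Later work has dealt with other situations. At positive temperature, Levitt~\cite{Lev} studied small local defects, and Chenn and Zhang~\cite{CZ} solved the Coulomb equation for small stationary perturbations of jellium. Slices in the Fermi gas are considered in~\cite{CCS}, and encapsulated two-dimensional materials in~\cite{CGP}. Locality results for discrete self-consistent models are in~\cite{Duc,Tho}, and the decay of force constants in perfect crystals is studied in~\cite{CLT}. To our knowledge, general nuclear configurations in the continuum have been handled only in Thomas-Fermi type theories~\cite{CLL98,NO}.

\medskip

We remove the smallness assumption of~\cite{La} and address the four questions above. We solve~\eqref{eq:scf} for every $\mu\in L^2_\unif(\R^d)$ if $m>0$, and we determine exactly when it has a solution with bounded potential if $m=0$. In particular, we solve the Coulomb equation for disordered crystals. For Yukawa insulators, we prove exponential decay and the expansion to all orders, for defects of any size, even when they create eigenvalues at the Fermi level.

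One natural question is not settled. We do not know whether the density is unique for \emph{every} $\mu$ when $d=3$ and $m>0$. We prove this for insulators with point, line or planar defects, among stationary solutions, and on average over large balls.

Several tools are borrowed. The maximum principle of Section~\ref{sec:existence} adapts an argument of Solovej for the Thomas-Fermi-von Weizs\"acker model~\cite{Sol90}, and weighted energy estimates were used for that model in~\cite{NO}. Proposition~\ref{prop:weighted} rests on a weighted form of the Davis-Kahan argument~\cite{DK}. Cut-offs commuting with the Fermi sea come from~\cite{HLS,CDL}. Stationary solutions are built in the spirit of~\cite{AW}, and the form of the expansion is that of~\cite{Klopp,La}.

\medskip

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:response} studies how a Fermi sea reacts to a bounded change of potential. Existence is proved in Section~\ref{sec:existence}, the decay estimates in Section~\ref{sec:decay}, uniqueness and the thermodynamic limit in Section~\ref{sec:unique}, and the expansion in Section~\ref{sec:expansion}.

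\section{Statement of the main results}\label{sec:results}

\subsection{The rHF model for a general nuclear density}

Let $\Gamma=[-\frac12,\frac12)^d$ and $\|f\|_\unif=\sup_{k\in\Z^d}\|f\|_{L^2(\Gamma+k)}$. This norm defines $L^2_\unif$, and $H^2_\unif\subset L^\infty$ is defined in the same way. We write $B_R(x)$ for open balls, $B_R=B_R(0)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Hilbert-Schmidt class $\HS$ carries the product $\langle A,B\rangle=\Tr A^*B$. Densities, potentials and cut-off functions are real. The Fermi level is fixed, and constants may depend on it.

For $V\in L^\infty$, let $H_V=-\frac12\Delta+V-\eF$. A \emph{Fermi state} of $H=H_V$ is an operator $\gamma$ such that
\[
\1(H<0)\le\gamma\le\1(H\le0).
\]
It commutes with $H$, and $H\gamma=-H_-$, where $H_-\geq0$ is the negative part of $H$. As in~\cite{La}, a \emph{ground state} for $\mu$ is a solution $(\gamma,V)$ of~\eqref{eq:scf} with $V\in L^\infty$. If $m>0$, the last equation of~\eqref{eq:scf} reads $V=Y_m*(\rho_\gamma-\mu)$, where $Y_m\geq0$ is the kernel of $c_d(-\Delta+m^2)^{-1}$. Recall that $\|Y_m*f\|_{L^\infty}\le C\|f\|_\unif$.

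We call $\mu_0\in L^2_\unif$ \emph{insulating}, with gap $g>0$, if it has a ground state $(\gamma_0,V_0)$ such that $H_{V_0}$ has no spectrum in $(-g,g)$. No periodicity is required.

\subsection{Existence of ground states}

\begin{theorem}[Existence]\label{th:exist}
Let $\|\mu\|_\unif\le M$.

(i) If $m>0$, there is a ground state for $\mu$. Every ground state satisfies
\begin{equation}\label{eq:apriori}
\|V\|_{H^2_\unif}+\|\rho_\gamma\|_{L^\infty}\le C,
\end{equation}
where $C$ depends only on $m$ and $M$.

(ii) If $m=0$, there is a ground state for $\mu$ if and only if
\begin{equation}\label{eq:N}
-\Delta h\le c_d\,\mu\quad\text{in }\mathcal D'(\R^d)\text{ for some }h\in L^\infty(\R^d).
\end{equation}
In that case~\eqref{eq:apriori} holds for $0<m\le1$ with $C$ depending only on $M$ and $\|h\|_{L^\infty}$, and there is a Coulomb ground state satisfying the same bound.
\end{theorem}

Condition~\eqref{eq:N} holds with $h=0$ for every $\mu\ge0$. It also holds if $\phi*\mu\ge0$, where $\phi=|B_r|^{-1}\1_{B_r}$ for some $r>0$. Indeed, if $-\Delta G=c_d\delta_0$ with $G$ radial, then $G-G*\phi$ is in $L^2$ and has compact support, and $h=(G-G*\phi)*\mu$ works.

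\begin{theorem}[Uniqueness]\label{th:unique}
Let $m\ge0$, and let $(\gamma_i,V_i)$ be a ground state for $\mu_i\in L^2_\unif$, $i=1,2$.

(i) If $\mu_1=\mu_2$ on $B_{2R}(x)$, then, with $C$ depending only on bounds for $\|V_i\|_{L^\infty}$,
\begin{equation}\label{eq:mean}
\frac1{R^d}\int_{B_R(x)}|\nabla(V_1-V_2)|^2+m^2|V_1-V_2|^2\le\frac C{R^2}.
\end{equation}

(ii) Let $\mu_1=\mu_2=\mu$. Assume either that $d\le2$, or that $d=3$, $m>0$ and $\mu=\mu_0+\nu$, where $\mu_0$ is insulating and
\begin{equation}\label{eq:planar}
\sum_{|k|\le R}\|\nu\|_{L^2(\Gamma+k)}=O(R^2)\qquad(R\to\infty).
\end{equation}
Then $\rho_{\gamma_1}=\rho_{\gamma_2}$ and $V_1-V_2$ is constant. This constant is zero if $m>0$.
\end{theorem}

Condition~\eqref{eq:planar} allows any defect supported in a slab. With $\mu_0=0$ and $\eF<0$, it covers arbitrary two-dimensional materials in $\R^3$.

\begin{remark}\rm
Uniqueness fails if $d=3$ and $m=0$. Let $\psi$ be the $L^2$-normalized multiple of $e^{-\langle x\rangle}$, and set $V=\eF+\Delta\psi/(2\psi)$ and $\mu=\psi^2+\Delta V/(4\pi)$. Then $H_V\ge0$ and $H_V\psi=0$, so $(|\psi\rangle\langle\psi|,V)$ is a ground state. So is $(0,V-|x|^{-1}*\psi^2+c)$ for large $c$.
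\end{remark}

\begin{theorem}[Thermodynamic limit]\label{th:thermo}
Let $\mu_n$ be bounded in $L^2_\unif$ and converge weakly in $L^2_{\rm loc}$ to $\mu$. Let $(\gamma_n,V_n)$ be a ground state for $\mu_n$. Assume either that $m>0$, or that $m=0$, $d=3$, each $\mu_n\ge0$ has compact support and $\int\rho_{\gamma_n}=\int\mu_n>0$.

Then $V_n$ is bounded in $H^2_\unif$. Every subsequence has a further subsequence converging to a ground state for $\mu$, locally uniformly for $V_n$ and locally in trace norm for $\gamma_n$.
\end{theorem}

The second case covers the rHF minimizers of neutral molecules~\cite{Sol91,CDL}, whose Fermi level is absorbed in the value of $V_n$ at infinity. Their potential and Fermi level are thus bounded independently of their size.

Next, let $(\tau_k)_{k\in\Z^d}$ be a measure preserving action on a probability space $(\Omega,\mathbb P)$. A function is \emph{stationary} if $f(\tau_k\omega,x)=f(\omega,x+k)$. A \emph{stationary ground state} is a measurable family of ground states, covariant under these translations, with $V\in L^\infty(\Omega\times\R^d)$.

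\begin{theorem}[Disordered crystals]\label{th:stat}
Let $\mu$ be stationary, with $\|\mu(\omega,\cdot)\|_\unif\le M$ almost surely. If $m=0$, assume that $\mu\ge0$. Then there is a stationary ground state. Any two of them have almost surely the same $\rho_\gamma$ and $\nabla V$.
\end{theorem}

For $m>0$ this is essentially contained in~\cite{CaLaLe}. The new case is $m=0$.

\subsection{Decay estimates}

In this subsection $m>0$, and $\mu_0$ is insulating with gap $g$ and ground state $(\gamma_0,V_0)$. All nuclear densities satisfy $\|\cdot\|_\unif\le M$. The constants $C$ and $\kappa>0$ depend only on $m$, $g$ and $M$.

\begin{theorem}[Exponential decay]\label{th:decay}
Every ground state $(\gamma,V)$ for $\mu_0+\nu$ satisfies, for all $x\in\R^d$,
\[
\|V-V_0\|_{H^2(B_1(x))}+\|\rho_\gamma-\rho_{\gamma_0}\|_{L^2(B_1(x))}+\|\1_{B_1(x)}(\gamma-\gamma_0)\|_\HS\le C\|e^{-\kappa|\cdot-x|}\nu\|_{L^2}.
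\]
\end{theorem}

The right side is at most $Ce^{-\kappa R/2}\|\nu\|_\unif$, where $R$ is the distance from $x$ to the support of $\nu$. No gap is assumed for $H_V$.

If $\|\nu\|_\unif$ is small, then $\|V-V_0\|_{L^\infty}\le g/2$, so $\mu_0+\nu$ is itself insulating and can serve as the reference. Hence the solution of~\cite[Theorem 2.1]{La} is unique among \emph{all} ground states, and the rates in~\cite[Theorem 2.3, Propositions 2.5 and 2.6]{La} are exponential. Faster decay fails in general: for $\mu_0=0$, $\eF<0$ and $\nu\le0$, the ground state is $(0,Y_m*|\nu|)$.

The next result compares two ground states, neither of which needs a gap. It says that a layer of unperturbed insulator shields the region that it encloses.

\begin{proposition}[Shielding]\label{prop:shield}
Let $(\gamma_i,V_i)$ be a ground state for $\mu_i$, $i=1,2$, and set
\[
E(x)=\sum_{i=1,2}\sum_{k\in\Z^d}e^{-\kappa|x-k|}\|\mu_i-\mu_0\|_{L^2(\Gamma+k)}.
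\]
Let $\theta\in C_c^\infty$ and $\sigma>0$ satisfy $|\nabla\theta|+|\Delta\theta|\le\sigma$ and $\sigma(x)\le e^{\kappa|x-y|}\sigma(y)$ for all $x,y$. Then
\[
\|\theta(V_1-V_2)\|_{L^2}^2\le C\|\theta(\mu_1-\mu_2)\|_{L^2}^2+C\int\sigma^2E.
\]
\end{proposition}

\subsection{Asymptotic expansion of the density of states}

Let $m>0$, and let $\mu_0$ be $\Z^d$-periodic and insulating. Let $\chi$ satisfy $\langle x\rangle^N\chi\in L^2$ for all $N$. For $K\subset\Z^d$, set
\[
\mu_K=\mu_0+\sum_{k\in K}\chi(\cdot-k).
\]
If $K$ is finite, Theorem~\ref{th:unique} shows that $\mu_K$ has a unique mean-field Hamiltonian $H_K$. We write $H_0$ for $H_\emptyset$.

Let $\omega\subset\Z^d$ contain each site independently with probability $p$, and let $H_\omega$ be the Hamiltonian given by Theorem~\ref{th:stat}. Its density of states is defined, for $\varphi\in\mathcal S(\R)$, by
\[
\langle\mathfrak n_p,\varphi\rangle=\mathbb E\Tr\big(\1_\Gamma\varphi(H_\omega)\1_\Gamma\big).
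\]
We use the norms $\|\varphi\|_s=\sum_{j\le s}\sup_t\langle t\rangle^{s+1}|\varphi^{(j)}(t)|$.

\begin{theorem}[Expansion to all orders]\label{th:expansion}
For every $j\ge1$, the series
\[
\langle\mathfrak a_j,\varphi\rangle=\frac1j\sum_{K\ni0,\ |K|=j}\Big(\sum_{K'\subset K}(-1)^{|K\setminus K'|}\Tr\big(\varphi(H_{K'})-\varphi(H_0)\big)\Big)
\]
converges absolutely and defines a tempered distribution. For every $J\ge0$ there is $C_J$ such that, for all $p\in[0,1]$ and $\varphi\in\mathcal S(\R)$,
\[
\Big|\Big\langle\mathfrak n_p-\mathfrak n_0-\sum_{j=1}^Jp^j\mathfrak a_j,\varphi\Big\rangle\Big|\le C_J\,\|\varphi\|_{d(J+1)+4}\;p^{J+1}.
\]
\end{theorem}

The coefficients are those of~\cite[Theorem 2.7]{La}, where $J\le2$ and $\chi$ is small and supported in $\Gamma$.

\section{Response of the Fermi sea}\label{sec:response}

This section concerns linear Schr\"odinger operators. We use the Feynman-Kac bound~\cite{Simon}
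\begin{equation}\label{eq:heat}
0\le e^{-H_V}(x,y)\le e^{\eF-\inf V}(2\pi)^{-d/2}e^{-|x-y|^2/2}.
\end{equation}
We also use that $\|f(1-\Delta)^{-1}\|_\HS\le C\|f\|_{L^2}$, since $d\le3$.

\begin{lemma}\label{lem:fermi}
Let $\gamma$ be a Fermi state of $H=H_V$. Then $(1-\Delta)\gamma^{1/2}$ is bounded in terms of $\|V\|_{L^\infty}$, and
\begin{equation}\label{eq:sub}
0\le\rho_\gamma\le e^{\eF-\inf V},\qquad-\Delta\rho_\gamma+4(V-\eF)\rho_\gamma\le0\quad\text{in }\mathcal D'.
\end{equation}
For $\theta\in C_c^\infty$, we have $H\theta\gamma^{1/2}\in\HS$ and
\begin{equation}\label{eq:ims}
\langle\theta\gamma^{1/2},H\theta\gamma^{1/2}\rangle=-\|H_-^{1/2}\theta\|_\HS^2+\frac12\int|\nabla\theta|^2\rho_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $H\gamma^{1/2}=-H_-$. The bound on $\rho_\gamma$ follows from $\gamma\le e^{-H}$ and~\eqref{eq:heat}. For $\psi\in H^2$ and $0\le\zeta\in C_c^\infty$, integration by parts gives
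\begin{align*}
\re\langle\zeta\psi,H\psi\rangle&\ge\int\Big(-\tfrac14\Delta\zeta+(V-\eF)\zeta\Big)|\psi|^2,\\
\langle\theta\psi,H\theta\psi\rangle&=\re\langle\theta\psi,\theta H\psi\rangle+\tfrac12\int|\nabla\theta|^2|\psi|^2.
\end{align*}
Sum over $\psi=\gamma^{1/2}e_n$, where $(e_n)$ is an orthonormal basis. Since $H\gamma=-H_-\le0$, we obtain the differential inequality in~\eqref{eq:sub}, and~\eqref{eq:ims}. The latter shows that $\nabla\theta\gamma^{1/2}$, the gradient composed with $\theta\gamma^{1/2}$, is in $\HS$ for every $\theta$. Hence $H\theta\gamma^{1/2}=\theta H\gamma^{1/2}+[H,\theta]\gamma^{1/2}$ is in $\HS$.
\end{proof}

Consider now Fermi states $\gamma_i$ of $H_i=H_{V_i}$, with densities $\rho_i$. Let $A$ be bounded and self-adjoint, with $A\gamma_i^{1/2}$, $A\gamma_j^{1/2}$ and $H_iA\gamma_j^{1/2}$ in $\HS$. Define
\begin{equation}\label{eq:q}
q_{ij}(A)=\langle A\gamma_j^{1/2},H_iA\gamma_j^{1/2}\rangle+\|(H_i)_-^{1/2}A\|_\HS^2.
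\end{equation}

\begin{proposition}[Local monotonicity]\label{prop:mono}
We have $q_{ij}(A)\ge0$. For $\theta\in C_c^\infty$,
\begin{equation}\label{eq:mono}
\int\theta^2(V_1-V_2)(\rho_1-\rho_2)=\frac12\int|\nabla\theta|^2(\rho_1+\rho_2)-q_{12}(\theta)-q_{21}(\theta).
\end{equation}
\end{proposition}

\begin{proof}
The first term of~\eqref{eq:q} is at least $-\|(H_i)_-^{1/2}A\gamma_j^{1/2}\|_\HS^2$, and $\gamma_j\le1$. This proves positivity. By~\eqref{eq:ims},
\[
q_{ij}(\theta)=\frac12\int|\nabla\theta|^2\rho_j+\int\theta^2(V_i-V_j)\rho_j+\|(H_i)_-^{1/2}\theta\|_\HS^2-\|(H_j)_-^{1/2}\theta\|_\HS^2.
\]
Adding the cases $(i,j)=(1,2)$ and $(2,1)$ gives~\eqref{eq:mono}.
\end{proof}

We recall the Combes-Thomas estimate~\cite{CT}. There is $c>0$ such that, if $\|(1-\Delta)(z-H)^{-1}\|\le L$ with $L\ge1$, and if $f$ is smooth with $|\nabla f|+|\Delta f|\le c/L$, then
\begin{equation}\label{eq:CT}
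\|(1-\Delta)e^{-f}(z-H)^{-1}e^{f}\|\le2L.
\end{equation}
It follows from a Neumann series, as $e^{-f}He^f-H$ is a first order operator with coefficients of size $c/L$.

Suppose that $H=H_V$ has no spectrum in $(-g,g)$, and let $P=\1(H<0)$. Then
\begin{equation}\label{eq:kernel}
|P(x,y)|+|(HP)(x,y)|+|\nabla_xP(x,y)|\le Ce^{-a|x-y|},
\end{equation}
where $C$ and $a>0$ depend only on $g$ and a bound for $\|V\|_{L^\infty}$. To see this, write $H^jP=e^{-H}T_je^{-H}$ for $j=0,1$, where $T_j$ is the Cauchy integral of $z^je^{2z}(z-H)^{-1}$ around the negative spectrum. By~\eqref{eq:CT}, $e^{\xi\cdot x}T_je^{-\xi\cdot x}$ is bounded for $|\xi|\le a$. By~\eqref{eq:heat}, $e^{\xi\cdot x}e^{-H}e^{-\xi\cdot x}$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. This bounds the kernels of $P$ and $HP$, hence also $\Delta_xP(x,y)$. The interior gradient estimate then bounds $\nabla_xP$.

The following estimate is fully nonlinear, and only one of the two operators has a gap.

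\begin{proposition}[Weighted response]\label{prop:weighted}
Let $H$ and $P$ be as above. Let $u\in L^\infty$, and let $\gamma$ be a Fermi state of $H'=H+u$. There are $C$ and $\kappa_0>0$, depending only on $g$ and on bounds for $\|V\|_{L^\infty}$ and $\|u\|_{L^\infty}$, such that for $w=e^{-\kappa|\cdot-x_0|}$ with $0<\kappa\le\kappa_0$,
\begin{gather}
\|w(\gamma-P)\|_\HS+\|w(\rho_\gamma-\rho_P)\|_{L^2}\le C\|wu\|_{L^2},\label{eq:w1}\\
\int w^2u\,(\rho_\gamma-\rho_P)\le C\kappa\|wu\|_{L^2}^2.\label{eq:w2}
\end{gather}
\end{proposition}

\begin{proof}
\step1{Commuting the weight.}
Let $\kappa\le a/4$ and $T\in\{P,HP\}$. By~\eqref{eq:kernel},
\begin{equation}\label{eq:conj}
|(w^{\pm1}Tw^{\mp1}-T)(x,y)|\le C\kappa e^{-a|x-y|/2}.
\end{equation}
So these operators have norm at most $C\kappa$. We have $|H|=H-2HP\ge g$ and $|\nabla w|\le\kappa w$. Therefore, for $\psi\in H^2$ and $\kappa$ small,
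\begin{equation}\label{eq:coercive}
\re\langle w\psi,w|H|\psi\rangle\ge\langle w\psi,|H|w\psi\rangle-C\kappa\|w\psi\|^2\ge\tfrac g2\|w\psi\|^2,
\end{equation}
where the middle term is a quadratic form.

Set $\Pi_+=1-P$, $\Pi_-=P$, $b_+=\gamma^{1/2}$, $b_-=(1-\gamma)^{1/2}$, and $X_s=\Pi_sb_s$ for $s=\pm$. Then
\begin{equation}\label{eq:Q}
\gamma-P=X_+b_+-X_-b_-.
\end{equation}
For bounded $f$, the kernel bounds and the bound on $\rho_\gamma$ give
\begin{equation}\label{eq:HSf}
\|w\Pi_sfb_s\|_\HS\le C\|wf\|_{L^2},\qquad\|w^{-1}\Pi_sfb_s\|_\HS\le C\|w^{-1}f\|_{L^2}.
\end{equation}
Taking $f=1$ shows that $wX_s\in\HS$.

\step2{A Sylvester equation.}
Since $s\Pi_sH=|H|\Pi_s$ and $sH'b_s=-b_s|H'|$, we have on $H^2$
\[
|H|X_s+X_s|H'|=-s\Pi_sub_s.
\]
Multiply on the left by $w$ and on the right by $\pi_n=\1(|H'|\le n)$, and take the $\HS$ product with $wX_s\pi_n$. The second term gives a non-negative number, and~\eqref{eq:coercive} applies to the first. Letting $n\to\infty$, we obtain
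\begin{equation}\label{eq:sylv}
\tfrac g2\|wX_s\|_\HS^2\le-s\re\langle wX_s,w\Pi_sub_s\rangle.
\end{equation}
With~\eqref{eq:HSf}, this yields $\|wX_s\|_\HS\le C\|wu\|_{L^2}$. By~\eqref{eq:Q}, the first term of~\eqref{eq:w1} is bounded as claimed.

\step3{The density.}
Let $f$ be bounded with $w^{-1}f\in L^2$. Then $f\in L^1$, and $Pf=(Pw)(w^{-1}Pf)$ is trace class. Thus
\begin{align*}
\sum_ss\langle wX_s,w^{-1}\Pi_sfb_s\rangle&=\int f\rho_\gamma-\Tr(Pf\gamma)-\Tr\big(Pf(1-\gamma)\big)\\
&=\int f(\rho_\gamma-\rho_P).
\end{align*}
By~\eqref{eq:HSf} and duality, this completes the proof of~\eqref{eq:w1}. Now take $f=w^2u$. By~\eqref{eq:conj},
\[
\|w^{-1}\Pi_sw^2u-w\Pi_su\|_\HS=\|(w^{-1}Pw-wPw^{-1})wu\|_\HS\le C\kappa\|wu\|_{L^2}.
\]
Hence the left side of~\eqref{eq:w2} is at most $\sum_ss\re\langle wX_s,w\Pi_sub_s\rangle+C\kappa\|wu\|_{L^2}^2$. The sum is non-positive by~\eqref{eq:sylv}.
\end{proof}

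\section{Proof of Theorem~\ref{th:exist} (Existence of ground states)}\label{sec:existence}

\begin{lemma}[Compactness]\label{lem:compact}
(i) Let $V_n$ be bounded in $L^\infty$ and converge locally uniformly to $V$. Let $\gamma_n$ be a Fermi state of $H_{V_n}$. Along a subsequence, $\gamma_n$ converges weakly and locally in trace norm to a Fermi state of $H_V$.

(ii) Let $m_n\to m$, and let $\mu_n$ be bounded in $L^2_\unif$ and converge weakly in $L^2_{\rm loc}$ to $\mu$. Any sequence of corresponding ground states, with $V_n$ bounded in $L^\infty$, has a subsequence converging as in (i) to a ground state for $(m,\mu)$.
\end{lemma}

\begin{proof}
Extract a weak limit $\gamma$ of $\gamma_n$. For continuous functions $0\le f_1\le\1_{(-\infty,0)}$ and $\1_{(-\infty,0]}\le f_2\le1$, we have $f_1(H_{V_n})\le\gamma_n\le f_2(H_{V_n})$. These inequalities pass to the limit by strong resolvent convergence, so $\gamma$ is a Fermi state of $H_V$.

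The operators $(1-\Delta)\gamma_n(1-\Delta)$ are uniformly bounded and converge weakly. Since $\theta(1-\Delta)^{-1}\in\HS$ for $\theta\in C_c^\infty$, it follows that $\theta\gamma_n\theta\to\theta\gamma\theta$ in trace norm. In particular $\rho_{\gamma_n}\to\rho_\gamma$ in $L^1_{\rm loc}$.

In (ii), the equation and~\eqref{eq:sub} bound $V_n$ in $H^2_\unif$. So a subsequence converges locally uniformly, and (i) allows us to pass to the limit in~\eqref{eq:scf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
\step1{The Yukawa case.}
Every ground state satisfies $V\ge-\|Y_m*\mu\|_{L^\infty}$. Hence $\rho_\gamma\le\Lambda_0:=\exp(\eF+\|Y_m*\mu\|_{L^\infty})$ by~\eqref{eq:sub}, and~\eqref{eq:apriori} follows from the equation.

The set $\mathcal C=\{\rho:0\le\rho\le\Lambda_0\}$ is convex, and it is compact and metrizable for the weak-$*$ topology of $L^\infty$. For $\rho\in\mathcal C$, let $\mathcal T(\rho)$ be the set of densities of the Fermi states of $H_{Y_m*(\rho-\mu)}$. It is a non-empty convex subset of $\mathcal C$. Weak-$*$ convergence of $\rho$ implies locally uniform convergence of $Y_m*\rho$, so $\mathcal T$ has a closed graph by Lemma~\ref{lem:compact}(i). The Kakutani-Fan theorem~\cite{Fan} says that such a map has a fixed point $\rho\in\mathcal T(\rho)$. This proves (i).

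\step2{A lower bound on $V$, uniform in $0\le m\le1$.}
Let $(\gamma,V)$ be any ground state, $\rho=\rho_\gamma$ and $\lambda=-\inf V$. We bound $\lambda$ from above in terms of $M$, and may assume that $\lambda>|\eF|$. The function $W=V+\lambda\ge0$ satisfies
\[
(-\Delta+m^2+1)W=c_d\rho+W+m^2\lambda-c_d\mu.
\]
Choose $x_0$ with $W(x_0)\le1$. The kernel of $(-\Delta+m^2+1)^{-1}$ is positive, is bounded below on $B_1$, and maps $L^2_\unif$ to $L^\infty$, uniformly in $m$. Evaluating $W$ at $x_0$ therefore gives
\[
\int_{B_1(x_0)}(\rho+W)\le\Lambda:=C(1+M).
\]
Let $\phi_1,\dots,\phi_N\in C_c^\infty(B_1(x_0))$ be translates of a fixed orthonormal family, with $N=\lceil\Lambda\rceil+1$. Then
\[
\sum_j\langle\phi_j,(1-\gamma)\phi_j\rangle\ge N-\Lambda\ge1.
\]
On the other hand, $H_V+\lambda+\eF=-\frac12\Delta+W$ is non-negative and $1-\gamma\le\1(H_V\ge0)$. Thus $(\lambda+\eF)(1-\gamma)\le-\frac12\Delta+W$, and
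\[
\lambda+\eF\le\sum_{j=1}^N\Big(\tfrac12\|\nabla\phi_j\|_{L^2}^2+\Lambda\|\phi_j\|_{L^\infty}^2\Big).
\]
The right side depends only on $M$. By~\eqref{eq:sub}, $\|\rho\|_{L^\infty}$ is then also bounded in terms of $M$.

\step3{An upper bound on $V$, uniform in $0<m\le1$.}
Assume~\eqref{eq:N} and let $Z=V+\rho+h$. By~\eqref{eq:scf} and~\eqref{eq:sub},
\[
-\Delta Z\le f:=\big(c_d-4(V-\eF)\big)\rho-m^2V.
\]
Set $L_0=|\eF|+c_d/4$ and $L=L_0+\|\rho\|_{L^\infty}+\|h\|_{L^\infty}$. On $\{Z>L\}$ we have $V\ge L_0+Z-L$, and therefore $f\le-m^2(Z-L)$.

We use Kato's inequality in the following form~\cite{Brezis}: if $Z,f\in L^1_{\rm loc}$ and $-\Delta Z\le f$, then $-\Delta(Z-L)_+\le\1(Z>L)f$. It gives
\begin{equation}\label{eq:kato}
(-\Delta+m^2)(Z-L)_+\le0.
\end{equation}
Since $(Z-L)_+$ is bounded and $m>0$, it vanishes. Hence $V\le L+\|h\|_{L^\infty}$.

\step4{The Coulomb case.}
Under~\eqref{eq:N}, Steps 2 and 3 give~\eqref{eq:apriori} uniformly in $0<m\le1$. Letting $m\to0$ in Lemma~\ref{lem:compact}(ii) produces a Coulomb ground state with the same bound. Conversely, if $(\gamma,V)$ is a Coulomb ground state, then $h=-V$ satisfies~\eqref{eq:N}.
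\end{proof}

\section{Proofs of Theorem~\ref{th:decay} and Proposition~\ref{prop:shield} (Decay estimates)}\label{sec:decay}

Let $(\gamma_i,V_i)$ be ground states for $\mu_i$, with densities $\rho_i$, and let $u=V_1-V_2$. Let $\theta$ be in $C_c^\infty$, or be an exponential weight $e^{-\kappa|\cdot-x|}$. Testing the equation for $u$ against $\theta^2u$ gives
\begin{equation}\label{eq:energy}
\|\nabla(\theta u)\|_{L^2}^2+m^2\|\theta u\|_{L^2}^2=\int|\nabla\theta|^2u^2+c_d\int\theta^2u\,(\rho_1-\rho_2-\mu_1+\mu_2).
\end{equation}

\subsection{Proof of Theorem~\ref{th:decay}}

Let $u=V-V_0$ and $w=e^{-\kappa|\cdot-x|}$. Both potentials are bounded by~\eqref{eq:apriori}, so Proposition~\ref{prop:weighted} applies with $P=\gamma_0$. By~\eqref{eq:energy} and~\eqref{eq:w2},
\[
(m^2-\kappa^2-C\kappa)\|wu\|_{L^2}^2\le c_d\|wu\|_{L^2}\|w\nu\|_{L^2}.
\]
For $\kappa$ small, this gives $\|wu\|_{L^2}\le C\|w\nu\|_{L^2}$. Then~\eqref{eq:w1} bounds the density and the density matrix. The equation gives $\|w\Delta u\|_{L^2}\le C\|w\nu\|_{L^2}$, and interior elliptic regularity gives the $H^2$ bound.\qed

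\subsection{Proof of Proposition~\ref{prop:shield}}

The idea is to apply the positivity of $q_{ij}$ to a cut-off that commutes with the unperturbed Fermi sea. This cancels the localization error in~\eqref{eq:mono}, up to terms proportional to $E$.

Write $P=\gamma_0$, $H_i=H_{V_i}$, $Q_i=\gamma_i-P$, $v_i=V_i-V_0$ and $u=V_1-V_2$. Theorem~\ref{th:decay} remains true when $\kappa$ is decreased, so we may assume that $\kappa\le a/20$, with $a$ as in~\eqref{eq:kernel}. It gives
\begin{equation}\label{eq:E}
|v_i(x)|+\|\rho_i-\rho_0\|_{L^2(B_1(x))}+\|Q_i\1_{B_1(x)}\|_\HS\le CE(x).
\end{equation}
Note that $E\le C$ and $E(x)\le e^{\kappa|x-y|}E(y)$.

\step1{The off-diagonal part of $\theta$.}
Let
\[
O=P\theta(1-P)+(1-P)\theta P=\theta P+P\theta-2P\theta P.
\]
Then $\theta-O$ commutes with $P$, and
\[
H_0O=[H_0,\theta]P+\theta H_0P+H_0P\theta-2H_0P\theta P.
\]
Each $T\in\{\theta P,\theta H_0P,[H_0,\theta]P\}$ equals $(Te^{a|x|/2})(e^{-a|x|/2}P)$, which is a product of two Hilbert-Schmidt operators by~\eqref{eq:kernel}. Hence $O$ and $H_iO=H_0O+v_iO$ are trace class.

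Since $P=P^2$, we have
\[
O(x,y)=\int P(x,z)P(z,y)\big(\theta(x)+\theta(y)-2\theta(z)\big)\,dz.
\]
The last three terms of $H_0O$ are given by the same formula, with $(H_0P)(x,z)$ in place of $P(x,z)$. Moreover $[H_0,\theta]=-\nabla\theta\cdot\nabla-\frac12\Delta\theta$, and
\begin{equation}\label{eq:lip}
|\theta(x)-\theta(y)|\le\sigma(x)|x-y|e^{\kappa|x-y|}.
\end{equation}
It follows from~\eqref{eq:kernel} that
\begin{equation}\label{eq:O}
|O(x,y)|+|(H_0O)(x,y)|\le C\sigma(x)e^{-a|x-y|/2}.
\end{equation}

\step2{An identity.}
Let $S=2\theta-O$. For $i,j\in\{0,1,2\}$, set $\beta_{ij}=q_{ij}(\theta)-q_{ij}(\theta-O)$. Polarizing~\eqref{eq:q} and using $(H_i)_-=-\gamma_iH_i$, we find
\begin{equation}\label{eq:beta}
\beta_{ij}=\re\Tr\big((\gamma_jS-S\gamma_i)H_iO\big).
\end{equation}
By Proposition~\ref{prop:mono}, $\beta_{ij}\le q_{ij}(\theta)$. Since $\theta-O$ commutes with $P$, we have $q_{00}(\theta-O)=0$. So $\beta_{00}=\frac12\int|\nabla\theta|^2\rho_0$ by~\eqref{eq:ims}. Therefore~\eqref{eq:mono} gives
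\begin{equation}\label{eq:mono2}
\int\theta^2u(\rho_1-\rho_2)\le\frac12\int|\nabla\theta|^2(\rho_1+\rho_2-2\rho_0)-(\beta_{12}+\beta_{21}-2\beta_{00}).
\end{equation}
From~\eqref{eq:beta} and the cyclicity of the trace,
\begin{align*}
\beta_{ii}-\beta_{00}&=\re\Tr\big(Q_i[S,H_0O]\big)+\re\Tr\big(\gamma_i[S,v_iO]\big),\\
\beta_{12}+\beta_{21}-\beta_{11}-\beta_{22}&=\re\Tr\big((Q_2-Q_1)SuO\big).
\end{align*}

\step3{Estimate of the three traces.}
Let $D$ be bounded, and let $T$ be trace class with $|T(x,y)|\le t(x)e^{-a|x-y|/4}$. Then
\[
|\Tr(DT)|\le C\sum_k\|D\1_{\Gamma+k}\|_\HS\|t\|_{L^2(\Gamma+k)}.
\]
By~\eqref{eq:E},~\eqref{eq:lip} and~\eqref{eq:O}, we can use this with the following choices:
\[
\begin{array}{lll}
D=Q_i,&T=[S,H_0O],&t=C\sigma^2;\\
D=\gamma_i,&T=[S,v_iO],&t=C\sigma^2E;\\
D=Q_2-Q_1,\quad&T=SuO,&t=C\sigma|\theta u|+C\sigma^2E.
\end{array}
\]
Here $\|Q_i\1_{\Gamma+k}\|_\HS\le CE(k)$ and $\|\gamma_i\1_{\Gamma+k}\|_\HS\le C$. With $I=\int\sigma^2E$, we obtain
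\[
|\beta_{12}+\beta_{21}-2\beta_{00}|\le CI+CI^{1/2}\|\theta u\|_{L^2}.
\]
By~\eqref{eq:E}, the terms of~\eqref{eq:energy} and~\eqref{eq:mono2} that contain $|\nabla\theta|^2$ are at most $CI$. Combining these two relations gives
\[
m^2\|\theta u\|_{L^2}^2\le CI+C\big(I^{1/2}+\|\theta(\mu_1-\mu_2)\|_{L^2}\big)\|\theta u\|_{L^2},
\]
and the proposition follows.\qed

\section{Proofs of Theorems~\ref{th:unique},~\ref{th:thermo} and~\ref{th:stat} (Uniqueness and thermodynamic limit)}\label{sec:unique}

\subsection{Proof of Theorem~\ref{th:unique}}

Let $u=V_1-V_2$. If $\mu_1=\mu_2$ on the support of $\theta\in C_c^\infty$, then~\eqref{eq:energy},~\eqref{eq:mono} and~\eqref{eq:sub} give
\begin{equation}\label{eq:cacc}
\|\nabla(\theta u)\|_{L^2}^2+m^2\|\theta u\|_{L^2}^2\le C\int|\nabla\theta|^2.
\end{equation}
A standard cut-off between $B_R(x)$ and $B_{2R}(x)$ proves (i).

For (ii), let $\Theta$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $R\ge3$, set $\theta_R(x)=\Theta(\log\langle x\rangle/\log R)$. Then $\theta_R=1$ where $\langle x\rangle\le\sqrt R$, and
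\[
|\nabla\theta_R|+|\Delta\theta_R|\le\frac{C\,\1_{B_R}}{\langle x\rangle\log R}.
\]
If $d\le2$, then $\int|\nabla\theta_R|^2\to0$, so~\eqref{eq:cacc} gives $\nabla u=0$ and $mu=0$. The equation then gives $\rho_{\gamma_1}=\rho_{\gamma_2}$.

If $d=3$, apply Proposition~\ref{prop:shield} with $\theta_R$ and
\[
\sigma_R(x)=\frac{C}{\log R}\,\frac{e^{-\kappa(|x|-R)_+/2}}{|x|+2/\kappa}.
\]
By~\eqref{eq:planar}, $\int_{B_t}E\le Ct^2$ for $t\ge1$. A dyadic decomposition gives $\int\sigma_R^2E\le C/\log R$. Hence $u=0$.\qed

\subsection{Proof of Theorem~\ref{th:thermo}}

By Lemma~\ref{lem:compact}(ii), it is enough to bound $V_n$ in $L^\infty$. For $m>0$ this is~\eqref{eq:apriori}. Let $m=0$, and drop the index $n$. Step 2 of Section~\ref{sec:existence} bounds $V$ from below and $\rho=\rho_\gamma$ from above.

Define $Z$ and $L$ as in Step 3 there, with $h=0$. Inequality~\eqref{eq:kato} still holds, so $F=(Z-L)_+$ is subharmonic. We show that $F=0$, which gives $V\le L$.

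By Liouville's theorem, $V=c+|x|^{-1}*(\rho-\mu)$ for some constant $c$. Since $\rho-\mu\in L^1\cap L^2$, $V$ tends to $c$ at infinity. By~\eqref{eq:sub}, $\rho\le C(1-\Delta)^{-1}\rho$, which tends to $0$ at infinity. Thus $Z\to c$. If $c\le L$, the maximum principle gives $F=0$.

Suppose that $c>L$. Let $\zeta_R=\zeta(\cdot/R)$, where $0\le\zeta\in C_c^\infty$ equals $1$ near $0$. For large $R$, we have $F=Z-L$ on the support of $\Delta\zeta_R$. By neutrality,
\[
\int F\Delta\zeta_R=\int Z\Delta\zeta_R=c_d\int\zeta_R(\mu-\rho)+\int\rho\,\Delta\zeta_R\longrightarrow0.
\]
So the non-negative measure $\Delta F$ vanishes, and the bounded function $F$ equals $c-L>0$ everywhere. Then $Z$ is constant and $V\ge L_0$. It follows that
\[
0=-\Delta Z\le\big(c_d-4(V-\eF)\big)\rho-c_d\mu\le-c_d\mu.
\]
This contradicts $\int\mu>0$.\qed

\subsection{Proof of Theorem~\ref{th:stat}}

For two stationary ground states, take the expectation of~\eqref{eq:mean} and let $R\to\infty$. We get $\mathbb E\int_\Gamma(|\nabla u|^2+m^2u^2)=0$, where $u=V_1-V_2$. This proves uniqueness, on any probability space.

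For existence, let $\mathcal M$ be the set of densities with $\|\mu\|_\unif\le M$, and with $\mu\ge0$ if $m=0$. Let $\mathcal X$ be the set of triples $(\mu,\gamma,V)$ such that $\mu\in\mathcal M$ and $(\gamma,V)$ is a ground state for $\mu$ with $\|V\|_{L^\infty}\le C$. We use weak convergence for $\mu$ and $\gamma$, and locally uniform convergence for $V$. By Lemma~\ref{lem:compact}, both spaces are compact and metrizable, and $\Z^d$ acts on them continuously. For $C$ large, the projection $\mathcal X\to\mathcal M$ is onto by Theorem~\ref{th:exist}.

Finitely supported probability measures on $\mathcal M$ lift to $\mathcal X$. By density and compactness, so does the law $\pi$ of $\mu$. Averaging the translates of a lift over large cubes and taking a weak limit gives an invariant lift. Disintegrate it as $\int\pi_\mu\,d\pi(\mu)$. The family $(\pi_\mu)$ is almost surely covariant, by uniqueness of the disintegration.

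The invariant measure $\int\pi_\mu\otimes\pi_\mu\,d\pi(\mu)$ carries two stationary ground states for the same nuclei. By uniqueness, for almost every $\mu$, all points in the support of $\pi_\mu$ have the same density, and their potentials differ by constants.

We claim that the barycenter of $\pi_\mu$ is a ground state. If all the potentials coincide, this holds because the Fermi states of one operator form a closed convex set. Otherwise $m=0$. If $(\gamma,V)$ and $(\gamma',V+c)$ are in the support and $c>0$, then
\[
\gamma'\le\1(H_V\le-c)\le\1(H_V<0)\le\gamma.
\]
As the densities agree, $\gamma'=\gamma$. So $\gamma$ is constant on the support. The numbers $c$ for which $\gamma$ is a Fermi state of $H_V+c$ form a closed interval, and the claim follows.

The barycenter is a measurable and covariant function of $\mu$. Evaluating it at $\mu(\omega,\cdot)$ gives a stationary ground state.\qed

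\section{Proof of Theorem~\ref{th:expansion} (Expansion of the density of states)}\label{sec:expansion}

The densities $\mu_K$ are bounded in $L^2_\unif$, uniformly in $K\subset\Z^d$. So~\eqref{eq:apriori} holds uniformly for their ground states. We first show that a ball containing few defects is shielded from whatever lies outside it.

\begin{lemma}\label{lem:few}
Let $n,N\in\mathbb N$ and $R\ge1$. Suppose that $K\cap B_R=K'\cap B_R$ has at most $n$ elements. Then any ground state potentials $V_K$ and $V_{K'}$ for $\mu_K$ and $\mu_{K'}$ satisfy
\[
\sup_x\,\langle x\rangle^{-N}|V_K(x)-V_{K'}(x)|\le C_{n,N}R^{-N}.
\]
\end{lemma}

\begin{proof}
Let $u=V_K-V_{K'}$ and $\ell=R/(4n+4)$. By~\eqref{eq:apriori}, we may assume that $\ell\ge4$, and we need only consider $|x|\le R/2$.

Divide $\{R/2<|x|<R\}$ into $n+1$ open shells of width $2\ell$. One of them contains no point of $K\cup K'$. Let $r$ be its middle radius. Apply Proposition~\ref{prop:shield} with $\theta=1$ on $B_r$, $\theta=0$ outside $B_{r+1}$, and $\sigma=Ce^{-\kappa||x|-r|}$.

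The decay of $\chi$ gives $E(x)\le C_q(1+\operatorname{dist}(x,K\cup K'))^{-q}$ for every $q$, and this distance is at least $\ell-||x|-r|$. Also, the symmetric difference of $K$ and $K'$ is at distance at least $\ell-1$ from the support of $\theta$. Hence, for every $q$,
\[
\|u\|_{L^2(B_r)}^2\le C\|\theta(\mu_K-\mu_{K'})\|_{L^2}^2+C\int\sigma^2E\le C_qR^d\ell^{-q}.
\]
We conclude with~\eqref{eq:apriori} and the inequality $|u(x)|\le C\|u\|_{L^2(B_1(x))}^{1-d/4}\|u\|_{H^2(B_1(x))}^{d/4}$.
\end{proof}

\begin{lemma}\label{lem:HS}
Let $V,V'\in L^\infty$ and $N\in\mathbb N$. With $C$ depending on $N$ and on bounds for the two potentials,
\[
\big|\Tr\big(\1_\Gamma(\varphi(H_V)-\varphi(H_{V'}))\1_\Gamma\big)\big|\le C\|\varphi\|_{N+3}\,\sup_x\,\langle x\rangle^{-N}|V(x)-V'(x)|.
\]
If $V-V'\in L^1$, then $\varphi(H_V)-\varphi(H_{V'})$ is trace class.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near $0$. For $z=t+iy$, set
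\[
\tilde\varphi(z)=\zeta(y)\sum_{j\le N+2}\varphi^{(j)}(t)\frac{(iy)^j}{j!}.
\]
Then $|\bar\partial\tilde\varphi|\le C|y|^{N+2}\sum_{j\le N+3}|\varphi^{(j)}(t)|$. The Helffer-Sj\"ostrand formula~\cite{Davies} gives
\[
\varphi(H_V)-\varphi(H_{V'})=-\frac1\pi\int\bar\partial\tilde\varphi(z)\,(z-H_V)^{-1}(V-V')(z-H_{V'})^{-1}\,dt\,dy.
\]
For $|y|\le1$, both resolvents satisfy the assumption of~\eqref{eq:CT} with $L=C\langle t\rangle/|y|$. With $f=c'\langle x\rangle/L$ and $c'>0$ small, we get $\|\1_\Gamma(z-H_V)^{-1}e^f\|_\HS\le CL$, and likewise for $V'$. The trace of the product of operators in the integral, localized to $\Gamma$, is therefore at most
\[
CL^2\sup e^{-2f}|V-V'|\le CL^{N+2}\sup\langle x\rangle^{-N}|V-V'|.
\]
Integration gives the estimate. If $V-V'\in L^1$, the same product has trace norm at most $CL^2\|V-V'\|_{L^1}$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
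Fix $J$, and set $N=d(J+1)+1$ and $n=N(J+1)$. Normalize $\|\varphi\|_{N+3}=1$. For $K$ finite, or for $K=\omega$, let
\[
F(K)=\Tr\big(\1_\Gamma(\varphi(H_K)-\varphi(H_0))\1_\Gamma\big).
\]
Then $\langle\mathfrak n_p-\mathfrak n_0,\varphi\rangle=\mathbb EF(\omega)$. By Lemmas~\ref{lem:few} and~\ref{lem:HS}, we have $|F|\le C$ and
\begin{equation}\label{eq:quasi}
|F(K)-F(K')|\le CR^{-N}\quad\text{if }K\cap B_R=K'\cap B_R\text{ has at most $n$ elements.}
\end{equation}

\step1{The coefficients.}
For $K$ finite and non-empty, let
\[
D_K=\sum_{K'\subset K}(-1)^{|K\setminus K'|}F(K'),\qquad r(K)=\max_{k\in K}|k|.
\]
We always have $|D_K|\le C2^{|K|}$. If $|K|\le n$, choose $k^*\in K$ with $|k^*|=r(K)$, and pair each $K'\not\ni k^*$ with $K'\cup\{k^*\}$. Then~\eqref{eq:quasi} gives $|D_K|\le C(1+r(K))^{-N}$.

For $t\geq1$, at most $Ct^{dj}$ sets have $|K|=j$ and $r(K)\le t$. Summing dyadically, we see that $a_j=\sum_{|K|=j}D_K$ converges absolutely for $j\le J+1$. We also obtain, for $R\ge1$,
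\begin{align}
\sum_{|K|=j,\ K\not\subset B_R}|D_K|&\le CR^{dj-N}&&(1\le j\le J),\label{eq:tail}\\
\sum_{|K|=j,\ K\subset B_R}|D_K|&\le CR^{d(j-J-1)}&&(J<j\le n).\label{eq:high}
\end{align}

For finite $K'$, Theorem~\ref{th:decay} gives $V_{K'}-V_0\in L^1$. So $\varphi(H_{K'})-\varphi(H_0)$ is trace class. By periodicity and uniqueness, its trace is $\sum_{k\in\Z^d}F(K'-k)$. Every set with $j$ elements can be written as $K-k$, with $0\in K$ and $k\in\Z^d$, in exactly $j$ ways. Hence the series defining $\langle\mathfrak a_j,\varphi\rangle$ converges absolutely, and its sum is $a_j$, for $j\le J+1$. Since $J$ is arbitrary, the first assertion follows.

\step2{The remainder.}
Let $0<p\le1$ and $R=p^{-(J+1)/N}$. Then
\[
R^{-N}=p^{J+1},\qquad pR^d=p^{1/N}\le1,\qquad(pR^d)^{n+1}\le p^{J+1}.
\]
The probability that $\omega\cap B_R$ has more than $n$ elements is at most $C(pR^d)^{n+1}$. Thus~\eqref{eq:quasi} gives
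\[
\mathbb EF(\omega)=\mathbb EF(\omega\cap B_R)+O(p^{J+1}).
\]
By inclusion-exclusion, $F(A)=\sum_{\emptyset\ne K\subset A}D_K$ for finite $A$. Therefore
\[
\mathbb EF(\omega\cap B_R)=\sum_{j\ge1}p^j\sum_{|K|=j,\ K\subset B_R}D_K.
\]
We treat three ranges of $j$.
\begin{itemize}
\item For $j\le J$, by~\eqref{eq:tail}, the $j$-th term differs from $a_jp^j$ by at most $C(pR^d)^jR^{-N}\le Cp^{J+1}$.
\item For $J<j\le n$, by~\eqref{eq:high}, it is at most $Cp^{J+1}(pR^d)^{j-J-1}\le Cp^{J+1}$.
\item The terms with $j>n$ add up to at most $C\sum_{j>n}(CpR^d)^j/j!\le C(pR^d)^{n+1}\le Cp^{J+1}$.
\end{itemize}
Hence $\mathbb EF(\omega)=\sum_{j=1}^Ja_jp^j+O(p^{J+1})$. Since $N+3=d(J+1)+4$, the theorem is proved.
\end{proof}

\begin{remark}\rm
If $\chi$ is supported in $\Gamma$ and small in $L^2$, all the $\mu_K$ are insulating with a common gap. Theorem~\ref{th:decay} then gives the bound on $F$ and~\eqref{eq:quasi} with an additional factor $\|\chi\|_{L^2}$. So $C_J=O(\|\chi\|_{L^2})$, as in~\cite{La} for $J\le2$.
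\end{remark}

\end{document}
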